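\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Unramified $2.A_n$-extensions of quadratic number fields via trace forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12F12; Secondary 11E12, 11R29}
\keywords{Unramified extensions; embedding problems; trace forms.}

\begin{abstract}
K\"onig proved that, for $n$ in certain infinite families, the double cover $2.A_n$ of the alternating group is the Galois group of an everywhere unramified extension of infinitely many quadratic fields. We give a short proof, in which Newton's identities and Serre's trace form formula replace the determination of decomposition groups. The same argument covers all but finitely many $n\equiv 2\bmod 8$.
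\end{abstract}
\maketitle

\section{Statement of main result}

Every finite group is expected to be the Galois group of an unramified extension of infinitely many quadratic number fields. (Unless a prime is specified, ``unramified'' refers to all places, finite and infinite.) For the alternating groups $A_n$, this goes back to Uchida \cite{Uchida} and Yamamoto \cite{Yam}. For their non-split double covers $2.A_n$, Kim and K\"onig \cite{KimK} obtained it under Bunyakovsky's conjecture. Unconditionally, K\"onig settled $n=5$ in \cite{KoeSL25}, and in \cite{Koe} he settled $n=6$ and proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{Koe}}]
\label{thm:main}
Let $n\ge 4$. Suppose that $n$ is a prime congruent to $3$ modulo $8$, or that $n\equiv 2\bmod 8$ and $n-1$ is a prime or a square. Then $2.A_n$ is the Galois group of an unramified extension of $F$ for infinitely many quadratic number fields $F$.
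\end{theorem}

The purpose of this note is to give a simpler proof. As in \cite{Koe}, we construct $S_n$-extensions of $\qq$ with inertia groups of order at most $2$ and lift them to a double cover of $S_n$. The main difficulty is the existence of the lift. In \cite{Koe}, it is checked prime by prime, which requires the decomposition groups at all ramified primes. These are found, for two families of polynomials, from the specialization theorem of \cite{KLN} and from a separate study of the primes dividing $n$ or $n-1$. Faltings' theorem is then used to obtain infinitely many quadratic fields.

We instead use polynomials $X^a(X-q)^b+c$ and let the hypothesis on $n$ choose the exponents $a$ and $b$. Their trace form can be read off from Newton's identities, and Serre's formula \cite{SerreW} then gives the lift globally. Locally, only the inertia groups are needed, and Hensel's lemma provides them. Besides Serre's formula, the only substantial result used is Hilbert's irreducibility theorem.

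Trace forms are a classical tool for realizing double covers when no condition is put on the ramification; see Serre \cite{SerreW}, Sonn \cite{Sonn}, and especially Vila \cite{Vila}, where representations of $n$ as a sum of squares play a role similar to that of our decomposition $n=a+b$. The observation that trinomials tend to have inertia generated by transpositions underlies \cite{Uchida} and \cite{Yam}. For even $n$, our constant term and the rescaling by $\sqrt q$ below are adapted from \cite[Theorem 2.3]{Koe}, which has $(a,b)=(n-1,1)$.

In the last section, which is not needed for Theorem \ref{thm:main}, we show that the proof applies to many more values of $n$.

\section{Technical tools}

For $n\ge 4$, let $2.S_n^+$ be the central extension of $S_n$ by $\{\pm1\}$ in which lifts of transpositions have order $2$ and lifts of disjoint transpositions anticommute. The preimage of $A_n$ is $2.A_n$. A lift of a product of $k$ disjoint transpositions has square $(-1)^{k(k-1)/2}$.

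Write $(x,y)$ for the class of a quaternion algebra in the Brauer group of $\qq$, written additively. The Hasse--Witt invariant of a quadratic form $Q\cong\langle x_1,\dots,x_n\rangle$ is $w_2(Q)=\sum_{i<j}(x_i,x_j)$. For a monic separable $f\in\qq[X]$, the \emph{trace form} $Q_f$ is the form $x\mapsto\Tr(x^2)$ on $\qq[X]/(f)$. It is nondegenerate, and its determinant is the discriminant of $f$ up to squares.

\begin{theorem}[{Serre \cite[Th\'eor\`eme 1]{SerreW}; see also \cite[Chapter 9]{Serre}}]
\label{thm:serre}
Let $f\in\qq[X]$ be monic and separable of degree $n\ge4$ and discriminant $d$, and let $\varphi:G_\qq\to S_n$ be the action of the absolute Galois group on its roots. Then $\varphi$ lifts to a continuous homomorphism $G_\qq\to 2.S_n^+$ if and only if $w_2(Q_f)=(2,d)$.
\end{theorem}

The ramification of a lift is controlled by a standard twisting argument (cf.\ \cite[Prop.\ 2.1.7]{Serre}), which we include.

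\begin{proposition}
\label{prop:embed}
In the setting of Theorem \ref{thm:serre}, suppose that $\varphi$ is surjective, that $d<0$, and that
\begin{itemize}
\item[i)] $\varphi$ is unramified at $2$, and the image of each inertia group at an odd prime is trivial or generated by a product of $k\equiv1\bmod4$ disjoint transpositions;
\item[ii)] $w_2(Q_f)=(2,d)$.
\end{itemize}
Then $\qq(\sqrt d)$ has an unramified Galois extension with group $2.A_n$.
\end{proposition}

\begin{proof}
By ii), $\varphi$ has a lift $\psi$. Suppose that $\psi$ is ramified at a prime $p$ at which $\varphi$ is not. Lifting the image of Frobenius gives an unramified lift of $\varphi|_{G_{\qq_p}}$, and $\psi|_{G_{\qq_p}}$ differs from it by a ramified quadratic character. On the inertia group $I_p$, this character agrees with that of $\qq(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$ for odd $p$, and $p^*$ is one of $-1,2,-2$ for $p=2$. Multiplying $\psi$ by the character of $\qq(\sqrt{p^*})$ removes the ramification at $p$ and creates none at other finite primes. So we may assume that $\psi$ and $\varphi$ ramify at the same finite primes.

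Such a prime $p$ is odd, and by i) the preimage of $\varphi(I_p)$ in $2.S_n^+$ is a Klein four-group. Its subgroup $\psi(I_p)$ is cyclic, because the ramification is tame. Hence $\psi(I_p)$ has order $2$ and is generated by a lift of an odd permutation, so it meets $2.A_n$ trivially.

The image of $\psi$ contains a lift of a double transposition, hence its square $-1$, so $\psi$ is surjective. The fixed field of $\ker\psi$ is therefore a $2.A_n$-extension of $\qq(\sqrt d)$ unramified at all finite places. It is unramified at infinity since $d<0$.
\end{proof}

We now construct the polynomials. Let $n\ge4$ be congruent to $2$ or $3$ modulo $8$, and put $m=\lfloor n/2\rfloor$, so that $m\equiv1\bmod4$ and $m\ge5$. Call a pair of coprime positive integers $a,b$ with $a+b=n$ \emph{admissible} if
\begin{itemize}
\item $n$ is odd, $a$ is a square and $b$ is twice a square; or
\item $n$ is even and $ax^2+by^2=2$ has a solution in $\qq$.
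\end{itemize}
Note that $ab$ is coprime to $n$. In particular, $ab$ is odd when $n$ is even.

\begin{theorem}
\label{thm:tech}
Let $a,b$ be admissible and let $t$ be an integer coprime to $2ab$. Put
\[
f=f_t=X^a(X-q)^b+q^ms^{ab},\qquad\text{where}\quad
\begin{cases}
q=1,\ s=t^2&\text{if $n$ is odd,}\\
q=ab,\ s=mt^2&\text{if $n$ is even.}
\end{cases}
\]
Then $f$ is separable, of discriminant $d$ say, and the following hold.
\begin{itemize}
\item[i)] The splitting field of $f$ is unramified at $2$. Each nontrivial inertia group at an odd prime is generated by a transposition or by a product of $m$ disjoint transpositions.
\item[ii)] $w_2(Q_f)=(2,d)$.
\item[iii)] If $t$ is replaced by an indeterminate $T$, then $f_T$ has Galois group $S_n$ over $\cc(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
i) The integers $q$ and $s$ are odd, and $s$ is coprime to $ab$. Let $p$ be a prime, and let $\qq_p^{ur}$ be the maximal unramified extension of $\qq_p$.

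\emph{Case 1: $p\nmid qs$.} We have $f'=X^{a-1}(X-q)^{b-1}(nX-aq)$. Modulo $p$, neither $0$ nor $q$ is a root of $f$, and $nX-aq$ is nonzero because $\gcd(n,aq)=1$. So the reductions of $f$ and $f'$ have a greatest common divisor of degree at most $1$. Hence $f$ has at least $n-2$ simple roots modulo $p$. Inertia fixes their lifts, so it is trivial or generated by a transposition. This case includes $p=2$. In characteristic $2$, a factor $(X-x)^2$ of $f$ would also divide $f'$. Thus $f$ is separable modulo $2$, hence separable, and $2$ is unramified.

\emph{Case 2: $p\mid s$.} Modulo $p$, we have
\[
s^{-ab}f(s^bY)\equiv(-q)^bY^a+q^m,\qquad s^{-ab}f(q+s^aY)\equiv q^aY^b+q^m .
\]
Both reductions are separable, as $p\nmid abq$. By Hensel's lemma, $f$ has $a$ roots congruent to $0$ and $b$ roots congruent to $q$ in $\qq_p^{ur}$. So $p$ is unramified.

\emph{Case 3: $p\mid q$.} Here $n=2m$ and $p\nmid ns$. The polynomial
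\[
q^{-m}f(\sqrt q\,Y)=Y^a(Y-\sqrt q)^b+s^{ab}
\]
has separable reduction $Y^n+s^{ab}$. Hence every root of $f$ has the form $\sqrt q\,y$ with $y$ a unit of $\qq_p^{ur}(\sqrt q)$, and the inertia group has order at most $2$. A nontrivial element negates $\sqrt q$ and preserves the residue class of $y$. As $p$ is odd, it fixes no root, so it is a product of $m$ disjoint transpositions.

\smallskip
ii) Let $c=q^ms^{ab}$, and let $\theta$ be the class of $X$ in $\qq[X]/(f)$. The polynomials $f$ and $X^a(X-q)^b$ differ by the constant $c$. By Newton's identities, their roots have the same power sums in degrees less than $n$, while $\Tr(\theta^n)=bq^n-nc$. For $h=h_0+\dots+h_mX^m\in\qq[X]$, this gives
\[
\Tr\bigl(h(\theta)^2\bigr)=
\begin{cases}
a\,h(0)^2+b\,h(q)^2&\text{if }n=2m+1,\\
a\,h(0)^2+b\,h(q)^2-nc\,h_m^2&\text{if }n=2m.
\end{cases}
\]
The linear forms $h(0),h(q),h_m$ are independent. So on the $(m+1)$-dimensional space of these $h(\theta)$, the trace form is the orthogonal sum of $\langle a,b\rangle$ and a zero form of dimension $m-1$, respectively of $\langle a,b,-nc\rangle$ and a zero form of dimension $m-2$.

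In a nondegenerate quadratic space, a totally isotropic subspace of dimension $k$ lies in a sum of $k$ hyperbolic planes $H=\langle1,-1\rangle$. Applying this in the orthogonal complement of $\langle a,b\rangle$, respectively $\langle a,b,-nc\rangle$, accounts for $n-1$ dimensions. Thus, for some $\delta\in\qq^\times$,
\[
Q_f\cong
\begin{cases}
\langle a,b\rangle\perp(m-1)H\perp\langle\delta\rangle&\text{if $n$ is odd,}\\
\langle a,b,-nc\rangle\perp(m-2)H\perp\langle\delta\rangle&\text{if $n$ is even.}
\end{cases}
\]
If $n$ is odd, then $\langle a,b\rangle\cong\langle1,2\rangle$. If $n$ is even, then $\langle a,b\rangle$ represents $2$, so $\langle a,b\rangle\cong\langle2,2ab\rangle$. Moreover $nc=2m(ab)^m(mt^2)^{ab}$ is then $2ab$ times a square, so $\langle a,b,-nc\rangle\cong\langle2\rangle\perp H$.

In both cases, $Q_f$ has a diagonalization whose entries other than $1$ are $2$, $\delta$ and $m-1$ copies of $-1$. Comparing determinants, we may take $\delta=2d$. Since $4\mid m-1$ and $(2,2)=0$, we get
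\[
w_2(Q_f)=\binom{m-1}{2}(-1,-1)+(m-1)(-1,4d)+(2,2d)=(2,d).
\]

\smallskip
iii) Up to a constant factor, $f_T=T^{2ab}-g(X)$, where $g$ has zeros of the coprime orders $a$ and $b$. So $g$ is not a proper power in $\cc(X)$. By Kummer theory $f_T$ is irreducible over $\cc(X)$, and by Gauss's lemma it is irreducible over $\cc(T)$. Cases 1 and 2 above apply equally to the primes of $\cc[T]$, in which $q$ is a unit. They show that every nontrivial inertia group at a finite place is generated by a transposition. These inertia groups generate the Galois group, since the complex affine line is simply connected. Finally, a transitive subgroup of $S_n$ generated by transpositions is $S_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first find an admissible pair. If $n\equiv3\bmod8$ is prime, it splits in the principal ideal domain $\zz[\sqrt{-2}]$. So $n=u^2+2v^2$, and we take $a=u^2$, $b=2v^2$.

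In the even case, we can write $n-1=2u^2-v^2$ with integers $u\ne0$ and $v$. For a square, take $u=v=\sqrt{n-1}$. A prime $n-1\equiv1\bmod8$ splits in $\zz[\sqrt2]$, which is a principal ideal domain with a unit of norm $-1$, so it has this form too. Then $a=n-1$, $b=1$ is admissible, since $a(1/u)^2+b(v/u)^2=2$.

Now let $f_t$ be as in Theorem \ref{thm:tech}, and let $M$ be any number field. By part iii), $f_T$ has Galois group $S_n$ over $M(T)$. By Hilbert's irreducibility theorem (see \cite[Sections 3.2--3.4]{Serre}), $f_t$ has Galois group $S_n$ over $M$, and hence over $\qq$, for all $t\in\zz$ outside a set of density zero. We may therefore choose such a $t$ which is coprime to $2ab$ and as large as we like.

For large $t$, the constant term of $f_t$ is large and positive, so $f_t$ has exactly one real root if $n$ is odd and none if $n$ is even. It thus has $m$ pairs of non-real roots, and $d<0$ because $m$ is odd. By parts i) and ii) of Theorem \ref{thm:tech}, Proposition \ref{prop:embed} applies, and $F=\qq(\sqrt d)$ has an unramified $2.A_n$-extension. Moreover $F\not\subset M$, since the Galois group of $f_t$ over $M$ is $S_n$. As $M$ was arbitrary, there are infinitely many such $F$.
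\end{proof}

\begin{remark}
\label{rem:adm}
The assumption that $n$ or $n-1$ is a prime or a square served only to produce an admissible pair. The conclusion, with $F$ imaginary, holds whenever such a pair exists.
\end{remark}

\section{Further cases not covered by Theorem \ref{thm:main}}

The question whether Theorem \ref{thm:main} extends to all $n\equiv2,3\bmod8$ is raised in \cite[Remark 3.1]{Koe}. The first two values missed are $27=25+2$ and $34=9+25$, and both of these decompositions are admissible. More generally, we have the following partial answer.

\begin{theorem}
The conclusion of Theorem \ref{thm:main} holds
\begin{itemize}
\item[i)] for every $n>3$ with $n\equiv3\bmod8$ whose prime factors are all congruent to $1$ or $3$ modulo $8$;
\item[ii)] for all but finitely many $n\equiv2\bmod8$.
\end{itemize}
\end{theorem}

\begin{proof}
By Remark \ref{rem:adm}, it suffices to find an admissible pair.

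i) Every prime factor of $n$ splits in $\zz[\sqrt{-2}]$. Choose one prime element above each, and multiply the appropriate powers. This gives an element $u+v\sqrt{-2}$ of norm $n$ with $\gcd(u,v)=1$. As $u$ is odd, the pair $u^2,2v^2$ is admissible.

ii) Write $n=2m$. Put $(x,y,e)=(3,1,4)$ if $m\equiv5\bmod8$, and $(x,y,e)=(5,3,8)$ if $m\equiv1\bmod8$. Then $x^2-y^2=2e$ and $my^2+e\equiv1\bmod8$. Hence the congruence $z^2\equiv my^2+e\bmod 2e$ holds for all $z$ in some odd residue class modulo $8$.

For large $m$, the prime number theorem for arithmetic progressions gives two primes of this class strictly between $y\sqrt m$ and $x\sqrt m$. Their product exceeds $m$, so one of them, say $z$, does not divide $m$. Put
\[
a=\frac{z^2-my^2}{e},\qquad b=\frac{mx^2-z^2}{e}.
\]
These are positive integers with $a+b=n$ and $ax^2+by^2=2z^2$. They are coprime, because $a$ is odd and coprime to $m$. So the pair is admissible.
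\end{proof}

\end{document}
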